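\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathptmx}
\usepackage{hyperref}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfP}{\mathbf{P}}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Alg}{Alg}
\newcommand{\hoZ}{\Z^{\mathrm{h}}}
\newcommand{\sAlg}{\Alg_\Delta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
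\numberwithin{equation}{section}

\title{Derived centers of algebraic theories\\ without rigidification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\renewcommand{\abstractname}{}

\begin{abstract}
\noindent Dwyer and Szymik proved that passing from the discrete to the simplicial algebras over an algebraic theory does not change the center, even if naturality is only required up to coherent homotopy. We give a short direct proof. It compares two bar constructions, one formed with all fibrant and cofibrant algebras and one with the discrete ones among them. A single extra degeneracy shows that both resolve the same functor. No homotopy algebras, Bousfield localizations, or rigidification theorems are needed.
\end{abstract}


\section{Introduction}

Every commutative $\bbF_p$-algebra has a Frobenius endomorphism $a\mapsto a^p$, and every homomorphism respects it. Thus Frobenius belongs to the \emph{center} of the category of these algebras, the monoid of natural endomorphisms of the identity functor, and its iterates exhaust that monoid. They also act degreewise on simplicial algebras. There, however, one can relax naturality and ask for endomorphisms that commute with all maps up to a coherent system of homotopies. These form a space, the \emph{homotopy coherent} or \emph{derived center}~\cite{Szymik}, which might have new components or higher homotopy groups.

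Dwyer and Szymik~\cite[Theorem~7.4]{DS} showed that it has neither, and that the same holds for every algebraic theory~$\Theta$ in the sense of Lawvere~\cite{Lawvere}. The derived center of the simplicial $\Theta$-algebras is equivalent to the ordinary center of~$\Theta$, which is also the center of the category of discrete $\Theta$-algebras. We reprove this as Theorem~\ref{thm:main} below.

The argument in~\cite{DS} develops a calculus of homotopy Kan extensions, determines the centers of categories of simplicial presheaves and of their Bousfield localizations, and returns to strict algebras by means of Badzioch's rigidification theorem~\cite{Badzioch}; see also~\cite{Bergner}. Alternatively, one can identify the quasi-category of simplicial algebras with the free completion of~$\Theta$ under sifted colimits and apply the universal property of that completion~\cite[5.5.9.3, 5.5.8.15]{Lurie}. The identification, however, is again the rigidification theorem.

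The present proof stays among strict algebras. It rests on the observation that the algebra $a_n$ of $n$-simplices of a cofibrant simplicial algebra~$a$ is itself fibrant and cofibrant. The $n$-simplices of the space of maps from a discrete algebra to~$a$ are just the homomorphisms to~$a_n$. In each degree, therefore, the bar construction on the discrete cofibrant algebras contracts for the same reason as the bar construction on the whole category. This gives two cofibrant resolutions of one functor. One of them computes the derived center, and the other computes an ordinary center.

The ingredients are classical. The plan of restricting to a homotopically dense subcategory is taken from~\cite[Section~4.3]{DS}. The description of coherent transformations by bar constructions is in~\cite{CP} and~\cite[Section~3.4]{DS}, and the use of these as cofibrant replacements is standard~\cite[Section~3]{Badzioch},~\cite{Shulman}. Resolving an algebra by all strings of free algebras over it goes back to Andr\'e~\cite{Andre}, and degreewise arguments followed by a diagonal are a familiar tool for simplicial algebras~\cite{Rezk}. Our contribution is to combine these, with a subcategory large enough for its density to be checked by one formula.

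Section~\ref{sec:algebras} fixes notation and lists the general facts that we quote. Section~\ref{sec:centers} recalls the two kinds of centers. The resolutions are constructed in Section~\ref{sec:resolutions} and compared in Section~\ref{sec:theories}, which ends with the example of Frobenius.


\section{Simplicial algebras}\label{sec:algebras}

We refer to simplicial sets as \emph{spaces}, and to weak equivalences as \emph{equivalences}. As in~\cite{DS}, sizes are handled by universes $\calU\in\calV$, and sets in~$\calU$ are called \emph{small}.

\subsection{Algebras and mapping spaces}

An \emph{algebraic theory} is a small category~$\Theta$ with objects $\theta_0,\theta_1,\dots$, where $\theta_m$ is given as a coproduct of $m$ copies of~$\theta_1$. An \emph{algebra} is a presheaf of sets on~$\Theta$ that turns these coproducts into products, and its underlying set is its value on~$\theta_1$. We write $\Alg(\Theta)$ for the category of small algebras and $F$ for the free algebra functor. The Yoneda embedding identifies~$\theta_m$ with the free algebra on $m$ generators.

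Let $\sAlg(\Theta)$ be the category of small simplicial algebras, and let $\bfA$ be the category of simplicial algebras in~$\calV$. We regard algebras as constant simplicial algebras and then call them \emph{discrete}. Colimits in~$\bfA$ are formed degreewise. For a space~$K$, the tensor $K\otimes x$ is given in degree~$n$ by the coproduct of copies of~$x_n$ indexed by~$K_n$. It follows that the realization $\int^k\Delta^k\otimes X_k$ of a simplicial object $X_\bullet$ in~$\bfA$ is its diagonal.

An $n$-simplex $f$ of the mapping space $\bfA(x,y)$ is a map $\Delta^n\otimes x\to y$. For fixed~$n$, these simplices are the arrows of an ordinary category, and we call them \emph{$n$-arrows}. Restricting $f$ to the summand of the top simplex of~$\Delta^n$ gives a homomorphism $f_*\colon x_n\to y_n$, functorially in~$f$. The evaluation map $\bfA(x,y)\otimes x\to y$ is $f_*$ on the summand indexed by~$f$. By the Yoneda lemma, $f\mapsto f_*$ is a bijection
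\begin{equation}\label{eq:discrete}
\bfA(x,y)_n\cong\Hom(x,y_n)\qquad\text{if $x$ is discrete.}
\end{equation}
In particular, mapping spaces between discrete algebras are discrete.

\subsection{Homotopy theory}

We use the following general facts.

\begin{enumerate}
\item[(A)] In either universe, the simplicial algebras form a combinatorial simplicial model category. Equivalences and fibrations are detected on underlying spaces, and the maps $F\partial\Delta^m\to F\Delta^m$ generate the cofibrations. See~\cite[II.4]{Quillen} and~\cite[Theorem~7.1]{Rezk}.

\item[(B)] For a simplicial category $\bfM$ in~$\calV$, the simplicial functors $\bfM\to\bfA$ form a simplicial model category $\Fun(\bfM,\bfA)$ with objectwise equivalences and fibrations. Its mapping spaces are the spaces $\Nat$ of simplicial natural transformations. This is the projective model structure~\cite[A.3.3.2, A.3.3.4]{Lurie}.

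\item[(C)] In a simplicial model category, Reedy cofibrant simplicial objects have cofibrant realizations~\cite[VII.3.6]{GJ}. An equivalence between cofibrant objects induces an equivalence between their spaces of maps to any fibrant object~\cite[9.3.3]{Hirschhorn}.

\item[(D)] A map of bisimplicial sets that is an equivalence on each row is an equivalence on diagonals~\cite[IV.1.7]{GJ}. An augmentation $d_0\colon X_0\to X_{-1}$ of a simplicial set~$X$ defines an equivalence $X\to X_{-1}$ if there is an \emph{extra degeneracy}~\cite[III.5.1]{GJ}, that is, maps $s\colon X_k\to X_{k+1}$ for $k\geqslant-1$ with
\[
d_0s=\id,\qquad d_{i+1}s=sd_i,\qquad s_0s=ss,\qquad s_{i+1}s=ss_i.
\]
\end{enumerate}

From now on, $\bfM=\sAlg(\Theta)^{\mathrm{fc}}$ is the simplicial category of small fibrant and cofibrant algebras. It lies in~$\calV$, and by~(A) its objects are also fibrant and cofibrant in~$\bfA$. Let $\bfP\subseteq\bfM$ be the full subcategory of discrete objects.

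\begin{lemma}\label{lem:levels}
The category $\bfP$ contains $\Theta$, and it contains $a_n$ for every $a$ in $\bfM$ and every $n\geqslant0$.
\end{lemma}

\begin{proof}
Discrete spaces are Kan complexes, so discrete algebras are fibrant. Free discrete algebras are coproducts of copies of $F\Delta^0$, so they and their retracts are cofibrant. In degree~$n$, attaching a cell along $F\partial\Delta^m\to F\Delta^m$ adjoins free generators. Since $a$ is a retract of a cell complex, $a_n$ is a retract of a free algebra.
\end{proof}


\section{Centers}\label{sec:centers}

\subsection{Strict centers}

We write $\Z(\bfD)$ for the center of an ordinary category~$\bfD$. The following is well known.

\begin{lemma}\label{lem:strict}
If $\bfD\subseteq\Alg(\Theta)$ is a full subcategory that contains~$\Theta$, then restriction $\Z(\bfD)\to\Z(\Theta)$ is an isomorphism of monoids.
\end{lemma}

\begin{proof}
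Let $z\in\Z(\bfD)$. The elements of an algebra~$x$ are the maps $e\colon\theta_1\to x$, and $z_xe=ez_{\theta_1}$. Hence $z$ is determined by its restriction. Conversely, let $z\in\Z(\Theta)$. For a presheaf~$x$, the maps $x(z_\theta)\colon x(\theta)\to x(\theta)$ form an endomorphism of~$x$ that is natural in~$x$. On the presheaf represented by~$\theta'$, it sends $f\colon\theta\to\theta'$ to $fz_\theta=z_{\theta'}f$. It therefore extends~$z$.
\end{proof}

\subsection{Homotopy coherent centers}

Let $\bfD\subseteq\bfM$ be a full subcategory. Its mapping spaces are Kan complexes, so that the definition in~\cite[Section~2]{Szymik} and~\cite[Section~3.3]{DS} reads as follows. For objects $x_0,\dots,x_k$, set
\[
K(x_0,\dots,x_k)=\bfA(x_1,x_0)\times\dots\times\bfA(x_k,x_{k-1}),
\]
which is a point if $k=0$. The spaces
\[
\Pi^k(\bfD)=\prod_{x_0,\dots,x_k\in\bfD}\Map\bigl(K(x_0,\dots,x_k),\bfA(x_k,x_0)\bigr)
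\]
form a cosimplicial space. The cofaces send $\Phi$ to the functions whose values on $(f_1,\dots,f_{k+1})$ are
\[
f_1\Phi(f_2,\dots,f_{k+1}),\qquad
\Phi(\dots,f_if_{i+1},\dots),\qquad
\Phi(f_1,\dots,f_k)f_{k+1},
\]
and the codegeneracies insert identities. The \emph{homotopy coherent center} is
\[
\hoZ(\bfD)=\Tot\Pi^\bullet(\bfD).
\]
Its components form a monoid, whose product is given in cosimplicial degree~$0$ by composition of endomorphisms~\cite[Section~3]{Szymik}. For a full subcategory $\bfD'\subseteq\bfD$, projection onto factors defines a \emph{restriction} map $\hoZ(\bfD)\to\hoZ(\bfD')$.

If $\bfD\subseteq\bfP$, then each $\Pi^k(\bfD)$ is discrete. The totalization is then the equalizer of $\Pi^0\rightrightarrows\Pi^1$, so that
\begin{equation}\label{eq:ordinary}
\hoZ(\bfD)=\Z(\bfD)\qquad\text{for $\bfD\subseteq\bfP$.}
\end{equation}

An element $z\in\Z(\Alg(\Theta))$ acts degreewise on simplicial algebras. It commutes with the inclusions of summands, so that it acts on $\Delta^n\otimes x$ as $\Delta^n\otimes z_x$. Hence it commutes with all $n$-arrows and lies in the limit of $\Pi^\bullet(\bfM)$. This defines the \emph{inclusion} $\Z(\Alg(\Theta))\to\hoZ(\bfM)$.


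\section{Two resolutions}\label{sec:resolutions}

Let $J\colon\bfM\to\bfA$ be the inclusion functor. It is a fibrant object of $\Fun(\bfM,\bfA)$, and we now give two cofibrant replacements for it.

\subsection{Bar constructions}

For a full subcategory $\bfD\subseteq\bfM$, define simplicial functors $\bfM\to\bfA$ by
\[
\rmB^\bfD_k(a)=\coprod_{x_0,\dots,x_k\in\bfD}\bigl(\bfA(x_0,a)\times K(x_0,\dots,x_k)\bigr)\otimes x_k.
\]
In degree $n$, this is the coproduct of the algebras $(x_k)_n$ over all strings
\[
a\xleftarrow{\ f_0\ }x_0\xleftarrow{\ f_1\ }x_1\longleftarrow\dots\xleftarrow{\ f_k\ }x_k
\]
of $n$-arrows with $x_0,\dots,x_k$ in~$\bfD$. For $i<k$, the face $d_i$ composes $f_i$ and $f_{i+1}$. The face $d_k$ drops $f_k$ from the string and applies $(f_k)_*$. The degeneracy $s_i$ inserts the identity of~$x_i$. This defines a simplicial object $\rmB^\bfD_\bullet$ in $\Fun(\bfM,\bfA)$, augmented to~$J$ by $(f_0)_*$. Let $\rmB^\bfD\to J$ be its realization.

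\begin{proposition}\label{prop:bar}
The functor $\rmB^\bfD$ is cofibrant, and there is an isomorphism
\[
\Nat(\rmB^\bfD,J)\cong\hoZ(\bfD).
\]
For $\bfD'\subseteq\bfD$, the evident map $\rmB^{\bfD'}\to\rmB^\bfD$ induces restriction.
\end{proposition}

\begin{proof}
The enriched Yoneda lemma gives
\begin{equation}\label{eq:yoneda}
\Nat(\bfA(x,-)\otimes y,G)\cong\bfA(y,Gx)
\end{equation}
for $x$ in $\bfM$, $y$ in $\bfA$, and $G$ in $\Fun(\bfM,\bfA)$. Taking $x=x_0$, $y=K(x_0,\dots,x_k)\otimes x_k$, and $G=J$ identifies $\Nat(\rmB^\bfD_\bullet,J)$ with $\Pi^\bullet(\bfD)$, compatibly with restriction. Since $\Nat(-,J)$ turns realization into totalization, only cofibrancy remains to be shown.

The degeneracies of $\rmB^\bfD_\bullet$ carry summands identically to summands. They fix $f_0$, and they act on $(f_1,\dots,f_k)$ as in the nerve of the category of $n$-arrows of~$\bfD$. The latching objects of a nerve consist of its degenerate simplices, which are the strings that contain an identity. The $k$-th latching map of $\rmB^\bfD_\bullet$ is therefore the coproduct of the maps
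\[
\bfA(x_0,-)\otimes(K'\otimes x_k)\longrightarrow\bfA(x_0,-)\otimes(K\otimes x_k),
\]
where $K'\subseteq K=K(x_0,\dots,x_k)$ is the subspace of such strings. Since $x_k$ is cofibrant, $K'\otimes x_k\to K\otimes x_k$ is a cofibration. By~\eqref{eq:yoneda}, the displayed map then has the left lifting property with respect to objectwise trivial fibrations. Thus $\rmB^\bfD_\bullet$ is Reedy cofibrant, and~(C) applies.
\end{proof}

\subsection{The contraction}

The next result is the main step.

\begin{proposition}\label{prop:contraction}
The augmentation $\rmB^\bfD\to J$ is an equivalence for both $\bfD=\bfM$ and $\bfD=\bfP$.
\end{proposition}

\begin{proof}
Fix $a$ in $\bfM$. The algebra $\rmB^\bfD(a)$ is the diagonal of $(k,n)\mapsto\rmB^\bfD_k(a)_n$. By~(D), it suffices to find an extra degeneracy for $\rmB^\bfD_\bullet(a)_n\to a_n$ for each fixed~$n$.

There are an object $b$ of $\bfD$ and an $n$-arrow $t\colon b\to a$ with two properties:
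\begin{enumerate}
\item[(i)] $b_n=a_n$ and $t_*=\id$;
\item[(ii)] every $n$-arrow $f\colon x\to a$ with $x$ in $\bfD$ equals $tf'$ for a unique $n$-arrow $f'\colon x\to b$.
\end{enumerate}
For $\bfD=\bfM$, take $b=a$ and $t=\id$. For $\bfD=\bfP$, take $b=a_n$, which lies in $\bfP$ by Lemma~\ref{lem:levels}, and let $t$ correspond to the identity of $a_n$ under~\eqref{eq:discrete}. Then~(ii) holds because~\eqref{eq:discrete} identifies both the $n$-arrows $x\to b$ and the $n$-arrows $x\to a$ with $\Hom(x,a_n)$, compatibly with composition by~$t$.

Let $s$ map $a_n=b_n$ identically to the summand of $\rmB^\bfD_0(a)_n$ indexed by~$t$. For $k\geqslant0$, let it map summands identically according to the rule
\[
(f_0,f_1,\dots,f_k)\longmapsto(t,f_0',f_1,\dots,f_k).
\]
We have $d_0s=\id$ because $t_*=\id$ and $tf_0'=f_0$. The identity $d_1s=sd_0$ follows from $(f_0')_*=(f_0)_*$ if $k=0$, and from $f_0'f_1=(f_0f_1)'$ if $k>0$. The identity $s_0s=ss$ follows from $t'=\id$. The remaining faces and degeneracies do not change the first arrow of a string, so they commute with $s$ up to the required shift of index. Thus $s$ is an extra degeneracy of algebras, and hence of underlying sets.
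\end{proof}


\section{Centers of algebraic theories}\label{sec:theories}

\subsection{The main theorem}

\begin{theorem}[Dwyer--Szymik]\label{thm:main}
Let $\Theta$ be any algebraic theory. The inclusion and the restriction
\[
\Z(\Alg(\Theta))\longrightarrow\hoZ(\sAlg(\Theta)^{\mathrm{fc}})\longrightarrow\hoZ(\Theta)=\Z(\Theta)
\]
are equivalences. In particular, the middle space is homotopically discrete, and its monoid of components is isomorphic to $\Z(\Alg(\Theta))$.
\end{theorem}

\begin{proof}
The map $\rmB^\bfP\to\rmB^\bfM$ commutes with the augmentations, so it is an equivalence by Proposition~\ref{prop:contraction}. Its source and target are cofibrant by Proposition~\ref{prop:bar}, and $J$ is fibrant. By~(C), the restriction
\[
\hoZ(\bfM)\cong\Nat(\rmB^\bfM,J)\longrightarrow\Nat(\rmB^\bfP,J)\cong\hoZ(\bfP)
\]
is an equivalence. By~\eqref{eq:ordinary} and Lemma~\ref{lem:strict}, the further restriction from $\hoZ(\bfP)=\Z(\bfP)$ to $\Z(\Theta)$ is a bijection. Hence the second map in the theorem is an equivalence. It is multiplicative on components, since it only records the endomorphisms of the objects~$\theta_m$. The composite of the two maps is the isomorphism of Lemma~\ref{lem:strict} for $\bfD=\Alg(\Theta)$, so the first map is an equivalence too.
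\end{proof}

\begin{remark}
The results of~\cite{DS} on general categories of presheaves and their localizations are bypassed here, and we do not reprove them. Rigidification remains the way to transfer Theorem~\ref{thm:main} to homotopy algebras, such as loop spaces.
\end{remark}

\subsection{Frobenius}

We conclude with the motivating example of~\cite{DS}.

\begin{example}
Let $\Theta$ be the theory of commutative $\bbF_p$-algebras. By the proof of Lemma~\ref{lem:strict}, a central element has the form $a\mapsto f(a)$ for a polynomial $f\in\bbF_p[u]$. The conditions on $f$ are
\[
f(1)=1,\qquad f(uv)=f(u)f(v),\qquad f(u+v)=f(u)+f(v).
\]
Comparing coefficients in the first two gives $f=u^d$, and the third forces $d>0$. Write $d=qm$, where $q$ is a power of $p$ and $m$ is prime to~$p$. If $m>1$, then $(u+v)^d=(u^q+v^q)^m$ contains the nonzero mixed term $mu^{d-q}v^q$. Thus $d$ is a power of~$p$, and all powers occur. By Theorem~\ref{thm:main}, the derived center of the simplicial commutative $\bbF_p$-algebras has one contractible component for each iterate of Frobenius, and no others.
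\end{example}


\end{document}
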